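\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}

\def\N{{\mathbb N}} \def\T{{\mathbb T}}

\newcommand{\lsp}{\operatorname{span}}
\newcommand{\FE}{\operatorname{FE}}
\newcommand{\MCE}{\operatorname{MCE}}

\numberwithin{equation}{section}

\title[Simplicity for finitely aligned higher-rank graphs]
    {A finite-path proof of the simplicity theorem for finitely aligned
    higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Lewin and Sims' theorem that
the $C^*$-algebra of a finitely aligned higher-rank graph is simple
precisely when the graph is aperiodic and cofinal. The proof involves
only finite paths. It needs no groupoid model, no space of boundary
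paths or filters, and no system of matrix units for the core.
\end{abstract}

\maketitle

\section{Introduction}

Simplicity has been a central question about the algebras of Cuntz and
Krieger since their introduction \cite{cuntz, ck}. For the
$C^*$-algebras of Kumjian and Pask's higher-rank graphs \cite{kp}, it
was settled by Robertson and Sims \cite{robsi} when the graph is
row-finite and has no sources. For the much larger class of finitely
aligned graphs \cite{rsy} it was settled by Shotwell \cite{shotwell}
and by Lewin and Sims \cite{ls}. The criterion of \cite{ls} consists of
two conditions on finite paths, called aperiodicity and cofinality. In
this paper we prove it, in full generality, by working with those two
conditions directly.

The earlier proofs known to us take one of two routes. The argument of
\cite{ls} converts the two conditions into statements about possibly
infinite boundary paths, builds suitable boundary paths by a diagonal
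enumeration, and imports from \cite{rsy} both the analysis of the core
(the fixed-point algebra of the gauge action) and much of the proof of
the Cuntz-Krieger uniqueness theorem. Sims, Whitehead and Whittaker
\cite{sww} streamline part of this theory using filters, while retaining
the matrix units of \cite{rsy}. The second route is to realise
$C^*(\Lambda)$ as a groupoid algebra \cite{fmy}, prove that the groupoid
is amenable, apply the simplicity theorem of \cite{bcfs}, and translate
its hypotheses back to the graph; see \cite{rswy}, and
\cite{op, spielberg} for more general categories. Hazlewood, Raeburn,
Sims and Webster \cite{hrsw} give a short direct proof, but only for
row-finite graphs with no sources.

Our proof takes for granted only the existence of $C^*(\Lambda)$ and its
gauge action, together with elementary $C^*$-algebra theory. Three
observations make it short. First, an eigenvector can do the work of the
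matrix units: a positive element of the algebraic core attains its norm
on a linear combination of generators with a common degree and a common
source, and such a combination is found by choosing a path of maximal
degree. Second, the necessity of cofinality can be read off from a
single approximation to a vertex projection. Third, one Cuntz-Krieger
family built from finite paths shows both that the generators are
nonzero and that aperiodicity is necessary.

Several ingredients are adapted from earlier work. The scheme of
averaging over the gauge action and then compressing to a scalar goes
back to Cuntz \cite{cuntz}, and Lemma~\ref{kill} is a form of the
compression argument in \cite[Section~4]{ls}. Lemma~\ref{algebraic} also
follows from \cite[Lemma~3.2]{rsy}; our proof uses an induction over
$\vee$-closed sets which is familiar from product systems
\cite{clsv, dkkll}. The relation $\sim$ of Section~\ref{prelim} is a
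finite-path version of the one used in \cite{ckss}, following \cite{dy}.
The ideal in the proof of Proposition~\ref{family} is an operator
version of the singular ideal of Steinberg and Szak\'acs
\cite[Section~3]{ss}, and a related description of the Cuntz-Krieger
ideal in terms of filters appears in \cite[Section~3]{sww}. Our
contribution is the proof assembled from these ingredients and the three
observations above. No result of these papers is assumed.

Section~\ref{prelim} fixes notation and constructs the family just
mentioned, and Section~\ref{statement} states the theorem. In
Sections~\ref{aper} and~\ref{cof} we identify what aperiodicity and
cofinality say about ideals, and the theorem is deduced at the end of
Section~\ref{cof}.

\section{Preliminaries}\label{prelim}

\subsection{$k$-graphs}

A \emph{$k$-graph} is a nonempty small category $\Lambda$ with a functor
$d : \Lambda \to \N^k$ such that, whenever $d(\lambda) = m + n$, there is
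exactly one factorisation $\lambda = \mu\nu$ with $d(\mu) = m$ and
$d(\nu) = n$. (The customary countability assumption will not be
needed.) We call morphisms \emph{paths}, put $\Lambda^n = d^{-1}(n)$,
identify $\Lambda^0$ with the set of objects, or \emph{vertices}, and
write $r$ and $s$ for range and source. Juxtaposition denotes the set of
all products that are defined; for example, $v\Lambda w$ consists of the
paths with range $v$ and source $w$. The order on $\N^k$ and the maximum
$m \vee n$ are coordinatewise.

The \emph{extensions} of $\mu$ are the elements of $\mu\Lambda$. Two
paths \emph{meet} if they have a common extension; otherwise they are
\emph{disjoint}, written $\mu \perp \nu$. Let
\[
\MCE(\mu,\nu) = \mu\Lambda \cap \nu\Lambda \cap \Lambda^{d(\mu) \vee d(\nu)}.
\]
By unique factorisation, each common extension of $\mu$ and $\nu$
extends an element of this set, so $\mu \perp \nu$ if and only if
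$\MCE(\mu,\nu) = \emptyset$. For the same reason, distinct paths of equal
degree are disjoint, and $\lambda\mu \perp \lambda\nu$ if and only if
$\mu \perp \nu$. From now on $\Lambda$ is \emph{finitely aligned}, which
means that every $\MCE(\mu,\nu)$ is finite. A set $E \subseteq v\Lambda$
is \emph{exhaustive} if every path in $v\Lambda$ meets a member of $E$,
and $v\FE(\Lambda)$ denotes the collection of finite exhaustive subsets
of $v\Lambda$.

Consider a property of paths $\tau$ which is inherited by extensions. We
say that it holds \emph{eventually} if every path has an extension with
the property. It then holds for some $\tau \in v\Lambda$, for each
vertex $v$. By extending repeatedly, we see that finitely many
properties which hold eventually also hold eventually together. The
basic example is that, for fixed $\mu$,
\begin{equation}\label{decide}
\text{eventually, either $\tau$ extends $\mu$ or $\tau \perp \mu$.}
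\end{equation}

\subsection{Cuntz-Krieger families and $k$-graph $C^*$-algebras}

\begin{defn}[{\cite[Definition~2.5]{rsy}}]
Partial isometries $\{t_\lambda : \lambda \in \Lambda\}$ in a
$C^*$-algebra form a \emph{Cuntz-Krieger $\Lambda$-family} if
\begin{enumerate}
\item[(CK1)] the $t_v$, for $v \in \Lambda^0$, are pairwise orthogonal
    projections;
\item[(CK2)] $t_{\mu\nu} = t_\mu t_\nu$ for composable $\mu$ and $\nu$;
\item[(CK3)] $t_\mu^* t_\nu = \sum_{\mu\alpha = \nu\beta \in
    \MCE(\mu,\nu)} t_\alpha t_\beta^*$ for all $\mu$ and $\nu$; and
\item[(CK4)] $\prod_{\lambda \in E} (t_v - t_\lambda t_\lambda^*) = 0$
    whenever $E \in v\FE(\Lambda)$.
\end{enumerate}
\end{defn}

The algebra $C^*(\Lambda)$ is generated by a universal such family
$\{s_\lambda\}$: every Cuntz-Krieger $\Lambda$-family $\{t_\lambda\}$
determines a homomorphism $\pi_t$ with $\pi_t(s_\lambda) = t_\lambda$.
Ideals of $C^*$-algebras are closed and two-sided unless we say
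otherwise.

Relation (CK3) gives $s_\lambda^* s_\lambda = s_{s(\lambda)}$, and
$s_\mu^* s_\nu = 0$ when $\mu \perp \nu$. Whenever we write a
\emph{monomial} $s_\mu s_\nu^*$, it is understood that $s(\mu) = s(\nu)$.
Monomials multiply by the rule
\begin{equation}\label{product}
(s_\mu s_\nu^*)(s_\lambda s_\rho^*)
    = \sum_{\nu\alpha = \lambda\beta \in \MCE(\nu,\lambda)}
        s_{\mu\alpha} s_{\rho\beta}^*.
\end{equation}
Hence the projections $s_\lambda s_\lambda^*$ commute, and the linear
span $A$ of the monomials is a dense $*$-subalgebra of $C^*(\Lambda)$.
The subspaces
\[
F_n = \lsp\{s_\mu s_\nu^* : d(\mu) = d(\nu) = n\}
\]
satisfy $F_m F_n \subseteq F_{m \vee n}$, so their algebraic sum $F =
\sum_n F_n$ is a $*$-subalgebra of $A$, the \emph{algebraic core}.

Universality provides the strongly continuous gauge action $\gamma$ of
$\T^k$, given by $\gamma_z(s_\lambda) = z^{d(\lambda)} s_\lambda$. The
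average $\Phi(a) = \int_{\T^k} \gamma_z(a)\,dz$ is a positive linear
contraction which is nonzero on every nonzero positive element. It fixes
$s_\mu s_\nu^*$ if $d(\mu) = d(\nu)$ and annihilates it otherwise, so
$\Phi(A) = F$.

\subsection{A Cuntz-Krieger family built from finite paths}

Write $\alpha \sim \beta$ if $s(\alpha) = s(\beta)$ and $\alpha\tau$
meets $\beta\tau$ for every $\tau \in s(\alpha)\Lambda$.

\begin{prop}\label{family}
There is a Cuntz-Krieger $\Lambda$-family $\{t_\lambda\}$ such that $t_v
\neq 0$ for all $v \in \Lambda^0$, and $t_\alpha = t_\beta$ whenever
$\alpha \sim \beta$. In particular, every $s_\lambda$ is nonzero.
\end{prop}
\begin{proof}
The relation $\sim$ is reflexive and symmetric. Suppose that $\alpha
\sim \beta \sim \eta$ and $\tau \in s(\alpha)\Lambda$. Some extension
$\beta\tau\sigma$ of $\beta\tau$ extends $\alpha\tau$, and it meets
$\eta\tau\sigma$, so $\alpha\tau$ meets $\eta\tau$. Thus $\sim$ is an
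equivalence relation. Equivalent paths meet, so they have the same
range. Moreover, when the products are defined, $\alpha \sim \beta$
implies $\alpha\tau \sim \beta\tau$ and is equivalent to $\lambda\alpha
\sim \lambda\beta$. We may therefore define nonzero partial isometries
on $\ell^2(\Lambda/{\sim})$ by
\[
T_\lambda \delta_{[\mu]} =
    \begin{cases}
        \delta_{[\lambda\mu]} & \text{if $s(\lambda) = r(\mu)$,} \\
        0 & \text{otherwise.}
    \end{cases}
\]
They satisfy (CK1), (CK2) and $T_\lambda^* T_\lambda = T_{s(\lambda)}$,
and $T_\alpha = T_\beta$ when $\alpha \sim \beta$. If $\mu \perp \nu$,
then no extension of $\mu$ is equivalent to an extension of $\nu$, so
$T_\mu^* T_\nu = 0$.

Let $B$ be the $C^*$-algebra generated by the $T_\lambda$, and consider
the left ideal
\[
J = \{a \in B : aT_\tau = 0 \text{ eventually}\}.
\]
Fix $a \in J$ and paths $\mu, \lambda$. If $r(\lambda) \neq s(\mu)$ then
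$aT_\mu T_\lambda = 0$; otherwise $aT_\mu T_{\lambda\rho} =
aT_{\mu\lambda\rho} = 0$ for some $\rho$. If $\lambda \perp \mu$ then
$aT_\mu^* T_\lambda = 0$; otherwise $\lambda$ has an extension
$\mu\sigma$, and $aT_\mu^* T_{\mu\sigma\rho} = aT_{\sigma\rho} = 0$ for
some $\rho$. So $aT_\mu$ and $aT_\mu^*$ belong to $J$, and hence the
closure $\overline{J}$ is an ideal of $B$. Put $t_\lambda = T_\lambda +
\overline{J}$. Given $a \in J$ and $v \in \Lambda^0$, there is $\tau \in
v\Lambda$ with $aT_\tau = 0$, so $\|T_v - a\| \geq \|(T_v - a)T_\tau\| =
1$. Therefore $t_v \neq 0$.

For (CK3), let $a = T_\mu^* T_\nu - \sum T_\alpha T_\beta^*$, summed over
$\mu\alpha = \nu\beta \in \MCE(\mu,\nu)$, and fix a path $\lambda$. If
$\lambda$ meets none of the $\beta$, then either $r(\lambda) \neq s(\nu)$
or $\nu\lambda \perp \mu$, so $aT_\lambda = 0$. Otherwise $\lambda$ has
an extension $\beta\rho$ for one of the $\beta$. These paths $\beta$
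have a common degree and so are pairwise disjoint, giving
$aT_{\beta\rho} = T_{\alpha\rho} - T_{\alpha\rho} = 0$. Thus $a \in J$.

For (CK4), fix $E \in v\FE(\Lambda)$. By \eqref{decide}, eventually
$\tau$ extends or is disjoint from each $\lambda \in E$, and then each
$(T_v - T_\lambda T_\lambda^*) T_\tau$ is either $T_\tau$ or $0$. At least
one of them is $0$, because either $r(\tau) \neq v$ or $\tau$ meets, and
hence extends, a member of $E$. So $\prod_{\lambda \in E} (T_v - T_\lambda
T_\lambda^*) \in J$.

The last assertion holds because $\pi_t(s_\lambda^* s_\lambda) =
t_{s(\lambda)} \neq 0$.
\end{proof}

\section{Aperiodicity, cofinality, and the main theorem}\label{statement}

The next two definitions, and the theorem, are those of
\cite[Section~3]{ls}.

\begin{defn}
The $k$-graph $\Lambda$ is \emph{aperiodic} if, whenever $\alpha \neq
\beta$ and $s(\alpha) = s(\beta)$, some $\tau \in s(\alpha)\Lambda$
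satisfies $\MCE(\alpha\tau, \beta\tau) = \emptyset$. In other words,
$\alpha \sim \beta$ only when $\alpha = \beta$.
\end{defn}

\begin{defn}
The $k$-graph $\Lambda$ is \emph{cofinal} if, given any vertices $v$ and
$w$, some $E \in w\FE(\Lambda)$ satisfies $v\Lambda s(\alpha) \neq
\emptyset$ for all $\alpha \in E$.
\end{defn}

\begin{theorem}\label{main}
The $C^*$-algebra of a finitely aligned $k$-graph $\Lambda$ is simple if
and only if $\Lambda$ is both aperiodic and cofinal.
\end{theorem}

We treat the two conditions separately, one in each of the remaining
sections.

\section{Consequences of aperiodicity}\label{aper}

\begin{theorem}\label{aperiodic}
For a finitely aligned $k$-graph $\Lambda$, the following are
equivalent.
\begin{enumerate}
\item $\Lambda$ is aperiodic.
\item Each nonzero ideal of $C^*(\Lambda)$ contains $s_v$ for some $v
    \in \Lambda^0$.
\item The homomorphism $\pi_t$ determined by the family of
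    Proposition~\ref{family} is injective.
\end{enumerate}
\end{theorem}

Two of the three implications are now quick, and we dispose of them
first.

\begin{proof}[Proof of $(2) \Rightarrow (3) \Rightarrow (1)$ in
Theorem~\ref{aperiodic}]
No $s_v$ lies in $\ker \pi_t$, so (2) implies (3). Assume (3), and
suppose that $\alpha \sim \beta$. Then $t_\alpha = t_\beta$, so $s_\alpha
= s_\beta \neq 0$. Applying the gauge action gives $d(\alpha) =
d(\beta)$. Since $\alpha$ meets $\beta$, it follows that $\alpha =
\beta$.
\end{proof}

\subsection{The Cuntz-Krieger uniqueness theorem}

We need three lemmas. The first two supply an eigenvector, and hold
without any hypothesis of aperiodicity.

\begin{lemma}\label{algebraic}
Every element of $F$ is a root of a nonzero polynomial, and so has
finite spectrum.
\end{lemma}
\begin{proof}
Each $y \in F$ lies in $F_S := \sum_{n \in S} F_n$ for some finite $S
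\subseteq \N^k$ closed under $\vee$. We show by induction on $|S|$ that
$y$ is a root of a nonzero polynomial with zero constant term. If $S$ is
empty, then $y = 0$. Otherwise, let $m$ be a minimal element of $S$ and
put $S' = S \setminus \{m\}$. Then $n \vee p \in S'$ for all $n \in S$ and
$p \in S'$, so $F_{S'}$ is an algebraic ideal of $F_S$. Write $y = y_m +
y'$ with $y_m \in F_m$ and $y' \in F_{S'}$. For some finite $G \subseteq
\Lambda^m$, the element $y_m$ lies in $\lsp\{s_\mu s_\nu^* : \mu, \nu \in
G\}$, which is a finite-dimensional algebra by \eqref{product}. So
$f(y_m) = 0$ for some nonzero polynomial $f$ with $f(0) = 0$, and hence
$f(y) \in F_{S'}$. The inductive hypothesis gives a nonzero polynomial
$g$ with $g(0) = 0$ and $g(f(y)) = 0$, and $g \circ f$ is as required.
\end{proof}

By a \emph{column} with source $v$ we mean a finite sum $x = \sum_\rho
c_\rho s_\rho$ over paths $\rho \in \Lambda^n v$, for a single $n \in
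\N^k$, with scalars $c_\rho$ that are not all zero. Then $x^* x =
\big(\sum_\rho |c_\rho|^2\big) s_v \neq 0$ and $\gamma_z(x) = z^n x$.
Also, $x s_\tau$ is a column for every $\tau \in v\Lambda$.

\begin{lemma}\label{column}
If $e \in F$ is nonzero, then $e s_\lambda$ is a column for some $\lambda
\in \Lambda$.
\end{lemma}
\begin{proof}
Write $e$ as a finite sum $\sum c_{\mu,\nu} s_\mu s_\nu^*$ with $d(\mu) =
d(\nu) \leq N$, for some $N \in \N^k$. Since $ee^* \neq 0$, one of these
$\nu$ satisfies $e s_\nu \neq 0$. So among the paths $\lambda$ with
$d(\lambda) \leq N$ and $e s_\lambda \neq 0$ we may choose one of maximal
degree. Let $v = s(\lambda)$. By (CK3),
\[
e s_\lambda = \sum_{\mu,\nu} c_{\mu,\nu}
    \sum_{\nu\alpha = \lambda\beta \in \MCE(\nu,\lambda)}
        s_{\mu\alpha} s_\beta^*,
\]
and in every term $d(\mu\alpha) = d(\lambda\beta) \leq N$. Let $x$ be the
sum of the terms with $\beta = v$; it is either zero or a column with
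source $v$. Let $E \subseteq v\Lambda$ be the finite set of paths $\beta
\neq v$ that occur, and put $\Delta = \prod_{\beta \in E} (s_v - s_\beta
s_\beta^*)$, with $\Delta = s_v$ if $E$ is empty. For $\beta \in E$ we
have $s_\beta^* \Delta = 0$, and maximality forces $e s_\lambda s_\beta =
0$. Therefore
\[
0 \neq e s_\lambda = e s_\lambda \Delta = x \Delta.
\]
So $x$ is a column and $\Delta \neq 0$. By (CK4), $E$ is not exhaustive,
so some $\tau \in v\Lambda$ is disjoint from every $\beta \in E$. Then $e
s_{\lambda\tau} = x s_\tau$, which is a column.
\end{proof}

\begin{lemma}\label{kill}
Suppose that $\Lambda$ is aperiodic and $a \in A$. Then $s_\tau^* a s_\tau
= s_\tau^* \Phi(a) s_\tau$ eventually.
\end{lemma}
\begin{proof}
By linearity it is enough to show that $s_\tau^* s_\mu s_\nu^* s_\tau = 0$
eventually when $d(\mu) \neq d(\nu)$. By \eqref{decide}, any path has an
extension $\lambda$ which either is disjoint from one of $\mu$ and $\nu$,
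or extends both. In the first case take $\tau = \lambda$. In the second,
$\lambda = \mu\alpha = \nu\beta$ with $s(\alpha) = s(\beta)$ and
$d(\alpha) \neq d(\beta)$. Aperiodicity gives $\rho$ with $\alpha\rho
\perp \beta\rho$, and $\tau = \lambda\rho$ satisfies $s_\tau^* s_\mu
s_\nu^* s_\tau = s_{\alpha\rho}^* s_{\beta\rho} = 0$.
\end{proof}

The remaining implication of Theorem~\ref{aperiodic} is the
Cuntz-Krieger uniqueness theorem, stated in terms of ideals.

\begin{proof}[Proof of $(1) \Rightarrow (2)$ in Theorem~\ref{aperiodic}]
Let $I$ be a nonzero ideal and fix a nonzero positive $b \in I$. Then
$\Phi(b) \neq 0$. Approximating $b^{1/2}$ by elements $a_0$ of $A$, we
find $a = a_0^* a_0 \in A$ with $\|a - b\| < \|\Phi(b)\|/2$. The positive
element $y = \Phi(a)$ of $F$ then satisfies
\[
c := \|y\| > \|a - b\|.
\]
By Lemma~\ref{algebraic}, there is a polynomial $h$ with $h(c) = 1$ which
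vanishes at $0$ and at every point of the spectrum of $y$ other than
$c$. So $e = h(y)$ is a nonzero element of $F$ with $ye = ce$.
Lemma~\ref{column} now gives a column $x$, a scalar multiple of some $e
s_\lambda$, such that $yx = cx$ and $x^* x = s_w$ for some $w \in
\Lambda^0$. Because $\gamma_z$ multiplies $x$ by a scalar of modulus one,
\[
\Phi(x^* a x) = x^* y x = c s_w.
\]
Applying Lemma~\ref{kill} to $x^* a x$, we obtain $\tau \in w\Lambda$ with
$s_\tau^* x^* a x s_\tau = c s_{s(\tau)}$. Hence
\[
\| c s_{s(\tau)} - s_\tau^* x^* b x s_\tau \| \leq \|a - b\| < c.
\]
As $b \in I$, the image of $s_{s(\tau)}$ in $C^*(\Lambda)/I$ is a
projection of norm less than one. So $s_{s(\tau)} \in I$.
\end{proof}

\section{Consequences of cofinality}\label{cof}

\begin{theorem}\label{cofinal}
For a finitely aligned $k$-graph $\Lambda$, the following are
equivalent.
\begin{enumerate}
\item $\Lambda$ is cofinal.
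\item For every $v \in \Lambda^0$, the ideal generated by $s_v$ is all
    of $C^*(\Lambda)$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1) \Rightarrow (2)$: Let $I$ be the ideal generated by $s_v$. Fix $w
\in \Lambda^0$ and take $E \in w\FE(\Lambda)$ as in the definition of
cofinality. For $\alpha \in E$, choose $\lambda \in v\Lambda s(\alpha)$.
Then $s_\alpha = s_\alpha s_\lambda^* s_v s_\lambda \in I$. Reading (CK4)
for $E$ modulo $I$ gives $s_w \in I$. Since $w$ was arbitrary, $I$
contains every $s_\mu = s_\mu s_{s(\mu)}$.

$(2) \Rightarrow (1)$: Fix $v, w \in \Lambda^0$. The self-adjoint
subspace
\[
I_0 = \lsp\{s_\mu s_\nu^* : v\Lambda s(\nu) \neq \emptyset\}
\]
contains $s_v$, and is an algebraic ideal of $A$ by \eqref{product}. By
(2) it is dense in $C^*(\Lambda)$. So there is a finite sum $a = \sum_i
c_i s_{\mu_i} s_{\nu_i}^*$ with $v\Lambda s(\nu_i) \neq \emptyset$ for all
$i$ and $\|s_w - a\| < 1$. It suffices to show that $E = \{\nu_i :
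r(\nu_i) = w\}$ is exhaustive. If $\tau \in w\Lambda$ met no member of
$E$, it would be disjoint from every $\nu_i$. Then $a s_\tau = 0$, and
since $s_\tau$ is a nonzero partial isometry we would have
\[
1 = \|s_\tau\| = \|(s_w - a) s_\tau\| < 1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $C^*(\Lambda)$ is simple then, as the $s_v$ are nonzero,
statement~(2) holds in both Theorem~\ref{aperiodic} and
Theorem~\ref{cofinal}. So $\Lambda$ is aperiodic and cofinal.
Conversely, if $\Lambda$ is aperiodic and cofinal, then any nonzero
ideal contains some $s_v$ by Theorem~\ref{aperiodic}, and so equals
$C^*(\Lambda)$ by Theorem~\ref{cofinal}.
\end{proof}

\end{document}
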